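\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\Et}{\mathrm{Et}}
\newcommand{\Disk}{\mathrm{Disk}}
\newcommand{\Germ}{\mathrm{Germ}}
\newcommand{\Emb}{\mathrm{Emb}}
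\newcommand{\Mfld}{\mathrm{Mfld}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\MT}{MT\Gamma}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\colim}{colim}

\title[The homotopy type of equivariant cut-and-paste $K$-theory]
{The homotopy type of the genuine $G$-spectrum for\\ cut-and-paste $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calle and Chan showed that the cut-and-paste $K$-theory of $G$-manifolds underlies a genuine $G$-spectrum. We identify this spectrum for every finite group and in every dimension. It is the fiber of a map from a suspension spectrum to the connective cover of a shifted equivariant Madsen--Tillmann spectrum of Haefliger type. Our main technical result computes the classifying space of the equivariant cobordism category with discrete diffeomorphism groups. We also disprove Kosniowski's conjecture that slice type Euler characteristics classify $G$-manifolds up to cutting and pasting.
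\end{abstract}
\maketitle

\section{Introduction}

Cut a compact manifold along a closed hypersurface and glue the two sides back together by a diffeomorphism. This move generates the \emph{$SK$-relation} of Karras--Kreck--Neumann--Ossa \cite{KKNO}, whose only invariant for closed unoriented manifolds is the Euler characteristic. When a finite group $G$ acts, each stratum of a given slice type has its own Euler characteristic. Kosniowski \cite{Kos} proved that these numbers form a complete set of invariants if $G$ is abelian of odd order, and conjectured that they do so for every finite group (see \cite[Section 1]{MNS}).

The $SK$-groups of manifolds with boundary were lifted to spectra in \cite{HMMRS} using squares $K$-theory \cite{CKMZ}, and an equivariant version $K^\square(\Mfld^{G,\partial}_d)$ was introduced in \cite{MNS}. Calle and Chan \cite[Theorem A]{CC} then constructed a genuine $G$-spectrum $K^\square_G(\cM^G_d)$ whose $H$-fixed points are $K^\square(\Mfld^{H,\partial}_d)$ and whose $\pi_0$ is the Mackey functor of the groups $\SK^H_d$. These results leave the homotopy type open, even when $G$ is trivial. The closest work we know is that of Merling--Raptis--Semikina \cite{MRS}. They map a cobordism category to a topologized variant of the nonequivariant spectrum, obtain an isomorphism on $\pi_0$, and detect classes in $K_1$.

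Our main result identifies the spectrum of Calle and Chan. For a closed $H$-manifold $N$, let $\Germ^H(N)$ be the discrete group of germs along $N\times 0$ of $H$-diffeomorphisms of $N\times[0,1)$. Let $\cB_d$ be the $G$-space whose $H$-fixed points are $\coprod_N B\Germ^H(N)$, where $N$ runs over connected closed $H$-manifolds of dimension $d-1$. Let $\MT_d$ be the colimit of the spectra $G_+\wedge_H S^{-V}$ over the discrete category of $d$-dimensional disks $G\times_HV$. Precise definitions are given in Sections \ref{sec:cob} and \ref{sec:MT}.

\begin{introtheorem}[Theorem \ref{thm:main}, Lemma \ref{lem:B} and Proposition \ref{prop:disks}]\label{A}
For every finite group $G$ and every $d\geq 0$ there is a cofiber sequence of genuine $G$-spectra
\[
K^\square_G(\cM^G_d)\longrightarrow \Sigma^\infty_+\cB_d\longrightarrow \tau_{\geq0}\Sigma\, \MT_d .
\]
For each $H\leq G$, the fixed points of the middle term and the geometric fixed points of $\MT_d$ are
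\[
(\Sigma^\infty_+\cB_d)^H\simeq\bigvee_{N}\Sigma^\infty_+B\Germ^H(N),
\qquad
\Phi^H\MT_d\simeq\bigvee_{V}\bigl(S^{-V^H}\bigr)_{h\Emb^H(V)} .
\]
Here $N$ runs over closed $(d-1)$-dimensional $H$-manifolds with $N/H$ connected, $V$ runs over $d$-dimensional $H$-representations, and $\Emb^H(V)$ is the discrete monoid of smooth $H$-embeddings $V\to V$.
\end{introtheorem}

By a theorem of Segal \cite{Seg78}, $B\Emb(\RR^d)$ is Haefliger's classifying space $B\Gamma_d$. So the underlying spectrum of $\MT_d$ is the Thom spectrum of the inverse of the universal bundle on $B\Gamma_d$. Theorem \ref{A} places all higher cut-and-paste $K$-groups in a long exact sequence whose other terms are stable homotopy groups of classifying spaces and Thom spectra (Corollary \ref{cor:les}). It extends the short exact sequence for $K_0$ in \cite{HMMRS}. We do not compute these other terms in general; they involve the homology of $B\Gamma_d$, which is largely unknown.

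The proof compares squares $K$-theory with a cobordism category $C_\bullet$ in which diffeomorphisms carry the discrete topology. Our main technical result is the following.

\begin{introtheorem}[Theorem \ref{thm:cob}]\label{B}
There is an equivalence $|C_\bullet|\simeq\Omega^{\infty-1}\MT_d$ of genuine $G$-infinite loop spaces.
\end{introtheorem}

For topologized diffeomorphism groups, the corresponding statement is due to Galatius--Madsen--Tillmann--Weiss \cite{GMTW}, and for $G$-spaces to Galatius--Sz\H ucs \cite{GS}. When $G$ is trivial, Thom spectra over $B\Gamma_d$ occur in Nariman's work on flat bundles \cite{Nar}, which rests on the Mather--Thurston theorem. Our proof of Theorem \ref{B} uses none of these results. We compute the cobordism category of manifolds immersed in a fixed $d$-manifold $U$, and then take a colimit over $U$. The first step adapts the configuration space models of Segal and McDuff \cite{Seg73,McD} and the cutting arguments of \cite{MW,GMTW}. Our passage from $C_\bullet$ to $K$-theory is akin to Steinebrunner's reduced cobordism categories \cite{Ste}.

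Our last result concerns $\pi_0$.

\begin{introtheorem}[Theorem \ref{thm:kos}]\label{C}
Kosniowski's conjecture is false. There is a group $G$ of order $2^{13}$ such that, for every $d\geq 11$, two closed $d$-dimensional $G$-manifolds have the same slice type Euler characteristics but different classes in $\SK^G_d$.
\end{introtheorem}

The invariant which separates them comes from the Bogomolov multiplier \cite{Bog}. Its role for free actions on surfaces is known from \cite{ASSU} and, in the unoriented case, \cite{COS}. The new point is to obtain from it an $SK$-invariant of arbitrary actions.

Section \ref{sec:prelim} recalls the construction of \cite{CC} and two formal lemmas. Section \ref{sec:cob} relates squares $K$-theory to $C_\bullet$, and Section \ref{sec:MT} constructs $\MT_d$. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:main}, and Theorem \ref{C} in Section \ref{sec:kos}.

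\section{Squares $K$-theory and spectral Mackey functors}\label{sec:prelim}

Throughout, $G$ is finite, manifolds are smooth and unoriented, and maps are equivariant. Categories of manifolds are discrete and are replaced by small skeleta when necessary. Limits and colimits are homotopy limits and colimits, and we identify a groupoid with its classifying space.

\begin{definition}[\cite{HMMRS,MNS,CC}]
An embedding $M\to M'$ of $d$-manifolds is an \emph{$SK$-embedding} if each component of $\partial M$ either maps onto a component of $\partial M'$ or lands in $\inte M'$. For a finite $G$-set $X$, the category with squares $\cM^G_d(X)$ consists of compact $d$-dimensional $G$-manifolds over $X$ and $SK$-embeddings. A square is distinguished if it is a pushout, that is, if it exhibits its last corner as the union of the two adjacent corners and its first corner as their intersection. The category $T_n$ has as objects the sequences $M_0\subseteq\dots\subseteq M_n$ of $SK$-embeddings and as morphisms the ladders of distinguished squares. The $K$-theory space is $\Omega|T_\bullet|$.
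\end{definition}

We model genuine $G$-spectra by spectral Mackey functors, that is, product-preserving functors from the effective Burnside category to spectra \cite{Bar,GM}. A product-preserving functor from that category to spaces will be called a \emph{$G$-monoid}. As the Burnside category is semiadditive, the values of a $G$-monoid are canonically $\mathbb E_\infty$-monoids, and grouplike $G$-monoids are the same as connective genuine $G$-spectra \cite{GGN}. Objectwise group completion $(-)^{\gp}$ preserves colimits. Sifted colimits of $G$-monoids are computed objectwise. The group completion of $X\mapsto\{\text{finite $G$-sets over }X\}$ is the sphere spectrum $\mathbb S_G$.

In \cite{CC}, a span $X\leftarrow A\to X'$ acts by $M\mapsto M\times_XA$. This makes $|T_\bullet|$ an objectwise connected $G$-monoid, and $K^\square_G(\cM^G_d)$ is the spectrum associated to its loop space. Thus
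\begin{equation}\label{eq:K}
\Sigma K^\square_G(\cM^G_d)\simeq |T_\bullet|^{\gp}.
\end{equation}

\begin{convention}
All the categories below consist of $G$-spaces over $X$ with additional structure, and spans act on them by the same formula. Every functor we write down commutes with this action up to the canonical isomorphisms between pullbacks. We therefore obtain maps of $G$-monoids, and we may check that they are equivalences one $X$ at a time. We usually omit $X$ from the notation.
\end{convention}

\begin{lemma}\label{lem:germ}
Let $c_1\leftarrow c_2\leftarrow\cdots$ be a sequence in a small category $\mathcal C$. The set-valued functor $z\mapsto\colim_k\mathcal C(c_k,z)$ has contractible colimit. In particular, if all its values are singletons then $\mathcal C$ is contractible.
\end{lemma}
\begin{proof}
Colimits commute with each other, and a corepresentable functor has contractible colimit.
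\end{proof}

Consider presheaves of spaces on the category of locally compact subspaces of Euclidean spaces and continuous maps. The \emph{shape} of a presheaf is $\Sh(\mathcal A)=|\mathcal A(\Delta^\bullet)|$. Shape preserves colimits and finite products, and sends the presheaf represented by a space to its singular complex. Hence a \emph{concordance}, meaning a natural map $\mathcal A(S)\to\mathcal A'(S\times[0,1])$, induces a homotopy on shapes.

\begin{lemma}\label{lem:shape}
A map of presheaves which is an equivalence on the stalks at all points of all $S$ induces an equivalence on shapes.
\end{lemma}
\begin{proof}
The right adjoint of $\Sh$ sends a space $L$ to the presheaf $S\mapsto\mathrm{Map}(\mathrm{Sing}\,S,L)$. The colimit of an open hypercover of $S$ is weakly equivalent to $S$ \cite{DI}, so this presheaf satisfies descent for hypercovers. Such presheaves are local with respect to stalkwise equivalences \cite{DHI}.
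\end{proof}

\section{A cobordism category of germs}\label{sec:cob}

\begin{definition}
A \emph{chain} is a sequence $M_0\subseteq\dots\subseteq M_n$ of possibly noncompact $d$-dimensional $G$-manifolds, each closed and $SK$-embedded in the next, whose \emph{core} $M_n\smallsetminus\inte M_0$ is compact. Its \emph{body} is the closure $W$ of $M_n\smallsetminus M_0$.

Let $C_n$ be the groupoid of chains and germs, along cores, of diffeomorphisms preserving each $M_i$. Define $S_n$ in the same way with germs along bodies. Deleting and repeating terms makes $C_\bullet$ and $S_\bullet$ simplicial groupoids.
\end{definition}

An object of $C_0$ is the germ of a manifold along its compact boundary, and an object of $C_1$ is a cobordism between two such germs. We call $C_\bullet$ the \emph{cobordism category of germs}. The set $\pi_0|C_\bullet|$ at $X=*$ is the bordism group $\mathfrak N^G_{d-1}$ of closed $G$-manifolds.

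\begin{lemma}\label{lem:TS}
Passing to the germ along the body gives an equivalence $|T_\bullet|\simeq|S_\bullet|$.
\end{lemma}
\begin{proof}
A morphism of $T_n$ is an $SK$-embedding $\phi\colon M_n\to M_n'$ with $\phi^{-1}(M_i')=M_i$ and $M'_n=M_0'\cup\phi(M_n)$. It carries a neighborhood of the body diffeomorphically onto a neighborhood of the body, so we have a functor $T_n\to S_n$. As $S_n$ is a groupoid, the homotopy fiber over a chain $y$ is the classifying space of the category of pairs $(z,\alpha)$, with $z\in T_n$ and $\alpha\colon y\to z$ an isomorphism in $S_n$.

Choose a collar of $W\cap M_0$ in $M_0$ for the chain $y$. Let $c_k$ be the compact chain obtained by intersecting $y$ with the union of $W$ and the closed collar of width $1/k$. For large $k$, the germ $\alpha$ is represented by an embedding $c_k\to z$, and this embedding is a morphism of $T_n$. Two representatives agree after increasing $k$. By Lemma \ref{lem:germ} the fiber is contractible.
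\end{proof}

Let $\cB_d$ be the $G$-space which, as a presheaf on the orbit category, sends $G/H$ to the full subgroupoid of $C_0(G/H)$ on those $M$ for which $\pi_0\partial M\to G/H$ is a bijection. By the collar theorem, it has the fixed points described in the introduction.

\begin{lemma}\label{lem:B}
The inclusion of $\cB_d$ induces an equivalence $\Sigma^\infty_+\cB_d\simeq C_0^{\gp}$. The $H$-fixed points of this spectrum are $\bigvee_N\Sigma^\infty_+B\Germ^H(N)$, where $N$ runs over closed $(d-1)$-dimensional $H$-manifolds with $N/H$ connected.
\end{lemma}
\begin{proof}
It suffices to treat $G$-fixed points for each finite group $G$. The symmetric monoidal groupoid $C_0(*)$ is free on the subgroupoid of germs with $\partial M/G$ connected. The Barratt--Priddy--Quillen theorem then gives the stated wedge. The transfers $M\mapsto G\times_HM$ identify this subgroupoid with $\coprod_{(H)}(\cB_d^H)_{hW_GH}$. The map is therefore an equivalence by the tom Dieck splitting.
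\end{proof}

\begin{proposition}\label{prop:cofiber}
There is a cofiber sequence $K^\square_G(\cM^G_d)\to\Sigma^\infty_+\cB_d\to|C_\bullet|^{\gp}$.
\end{proposition}
\begin{proof}
The core of a chain is the disjoint union of its body and the closed manifold $\partial M_0\cap\partial M_n$. Near the latter, all the $M_i$ coincide. Hence $C_n\simeq C_0\times S_n$ as $G$-monoids, where the degeneracy $C_0\to C_n$ is the inclusion of the first factor and restriction of germs is the projection to the second.

Regard $C_0$ and $S_0\simeq *$ as constant simplicial objects. The composite $C_0\to C_\bullet\to S_\bullet$ factors through $S_0$, and we have just seen that it is a split cofiber sequence in each degree. Realization and group completion give a cofiber sequence $C_0^{\gp}\to|C_\bullet|^{\gp}\to|S_\bullet|^{\gp}$. Now apply \eqref{eq:K} and Lemmas \ref{lem:TS} and \ref{lem:B}, and rotate.
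\end{proof}

We will need a variant with two-sided germs. An object of the groupoid $C'_n$ is a chain together with an embedding of $M_n$ as a closed subset of a $d$-dimensional $G$-manifold $E$ without boundary. Morphisms are germs along the core of diffeomorphisms of the manifolds $E$ which preserve each $M_i$.

\begin{lemma}\label{lem:twosided}
There is an equivalence $|C'_\bullet|\simeq|C_\bullet|$.
\end{lemma}
\begin{proof}
Let $Z_{p,q}\subseteq C_{p+q+1}$ be the full subgroupoid of chains with $M_p\subseteq\inte M_{p+1}$. This is a bisimplicial groupoid. Keeping the last $q+1$ terms defines a map $Z_{p,q}\to C_q$. Keeping the first $p+1$ terms, with $E=\inte M_{p+q+1}$, defines a map $Z_{p,q}\to C'_p$. It suffices to show that the homotopy fibers of $Z_{p,\bullet}\to C_p'$ and of $Z_{\bullet,q}\to C_q$ have contractible realizations.

Let $P_\bullet$ be the fiber of the first map over $y\in C_p'$. Choose an outer collar of $M_p$ in $E$, and let $c_k\in P_0$ be given by $M_{p+1}=M_p\cup(\partial M_p\times[0,1/k])$. Let $P^k_q$ be the fiber over $c_k$ of the first vertex map $P_{q+1}\to P_0$. Then $P^k_\bullet$ has an extra degeneracy, so its realization is contractible. An object of $P^k_q$ is an object of $P_q$ together with an $SK$-embedding of $c_k$ in its first vertex which represents the given identification with $y$. Such a representative exists for large $k$, and any two agree after increasing $k$. Thus $P_\bullet\simeq\colim_kP^k_\bullet$ has contractible realization.

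For the fiber of the second map over $M_0\subseteq\dots\subseteq M_q$, choose a collar of $\partial M_0$ in $M_0$. Let $c_k$ be the vertex which inserts $M_0\smallsetminus(\partial M_0\times[0,1/k))$ as a new first term. The same argument applies, with the last vertex map in place of the first.
\end{proof}

\section{The equivariant Madsen--Tillmann spectrum}\label{sec:MT}

Write $\DD(K)=F(K,\mathbb S_G)$ for the dual of a based finite $G$-CW complex. For a manifold $U$, the spectrum $\DD(U^+)$ represents compactly supported stable cohomotopy. We build a model for it on which local diffeomorphisms act in an evident way.

\subsection{Cohomotopy via \'etale spaces}

\begin{definition}
Let $K$ be a compact Hausdorff based $G$-space and put $Z=K\smallsetminus\{*\}$. For $j\geq0$ and a parameter space $S$ with trivial action, let $\cF^j(K)(S)$ be the groupoid of triples $(E,p,f)$, where
\begin{itemize}
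\item $E$ is a Hausdorff $G$-space and $p\colon E\to Z\times S$ is a local homeomorphism;
\item $f\colon E\to\RR^j$ is a continuous invariant map such that $E\to S\times\RR^j$ is proper.
\end{itemize}
We call such a triple a \emph{family} over $S$, and write $(E_s,f_s)$ for its fiber over $s$. Let $Y^j(K)$ be the $G$-monoid $X\mapsto\Sh\,\cF^j(K\wedge X_+)$.
\end{definition}

This construction has three functorialities. Based maps of $K$ act contravariantly, by pullback. Local homeomorphisms of $Z$ act covariantly, by composition with $p$; for an open embedding this agrees with pullback along the collapse map. Finally, a based map $h\colon S^j\to S^j$ acts by replacing $f$ with $hf$ and discarding the preimage of $\infty$. Based homotopies of $K$ or of $S^j$ induce concordances.

\begin{lemma}\label{lem:triv}
Let $E$ be a family over $S$, let $s\in S$, and let $L\subseteq E_s$ be compact and invariant. There are open neighborhoods $O\subseteq E_s$ of $L$ and $S'\subseteq S$ of $s$, and an open embedding $O\times S'\to E$ over $Z\times S$ extending the inclusion of $O$. Its germ along $L\times\{s\}$ is unique. If $B\subseteq\RR^j$ is compact and $f_s^{-1}(B)\subseteq O$, then after shrinking $S'$ the image contains the part of $f^{-1}(B)$ over $S'$.
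\end{lemma}
\begin{proof}
Pull $E$ back along $E_s\times S\to Z\times S$. The inclusion of $L$ is a section over $L\times\{s\}$. A section of an \'etale space over a compact subset of a Hausdorff space extends to a neighborhood, uniquely as a germ. The extension is equivariant by uniqueness. It is a local homeomorphism to $E$ which is injective on a compact set, hence on a neighborhood of that set. The last claim holds because $f^{-1}(B)\to S$ is a closed map.
\end{proof}

\begin{lemma}\label{lem:excision}
On based finite $G$-CW complexes, $Y^j$ is homotopy invariant and sends finite homotopy colimits to limits.
\end{lemma}
\begin{proof}
Homotopy invariance was noted above, and $Y^j(*)\simeq *$. Families glue along finite closed covers: this is true of \'etale spaces, and the Hausdorff and properness conditions can be checked on the members of the cover. So for a union of subcomplexes $K=K_1\cup K_2$, the simplicial groupoid $\cF^j(K)(\Delta^\bullet)$ is the fiber product of those of $K_1$ and $K_2$ over that of $K_1\cap K_2$.

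Realization preserves a pullback of simplicial spaces if one of the two maps is a Kan fibration, meaning that its relative horn matching maps are surjective on $\pi_0$ \cite[Section A.5]{SAG}. For a subcomplex $A\subseteq K$, restriction $\cF^j(K)(\Delta^\bullet)\to\cF^j(A)(\Delta^\bullet)$ is such a map. Indeed, by closed gluing a lifting problem is a family defined over $K\times\Lambda^n_i\cup A\times\Delta^n$, and we solve it by pulling back along an equivariant retraction from $K\times\Delta^n$. Every homotopy pushout is modeled by a union of subcomplexes, so the lemma follows.
\end{proof}

The spaces $Z\times\RR\subseteq Z\times(-\infty,\infty]\supseteq Z\times\{\infty\}$ now give a fiber sequence with contractible middle term, and hence $Y^{j}(K\wedge S^1)\simeq\Omega Y^{j}(K)$. The assignment $(E,p,f)\mapsto(E\times\RR,p\times\mathrm{id},f\times\mathrm{id})$ therefore defines a map
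\[
\sigma\colon Y^j(K)\to\Omega Y^{j+1}(K).
\]
It is natural both for based maps of $K$ and for local homeomorphisms of $Z$.

\begin{proposition}\label{prop:Y}
For $K$ a based finite $G$-CW complex and $j\geq1$, the map $\sigma$ is an equivalence. The resulting genuine $G$-spectrum $Y(K)$, which has $\Omega^{\infty-j}Y(K)=Y^j(K)$ for $j\geq 1$, is equivalent to $\DD(K)$ naturally in based maps.
\end{proposition}
\begin{proof}
First take $K=S^0$ and $X=*$. Let $\mathcal O$ be the groupoid of transitive $G$-sets, and let $\mathbb P$ denote the free $\mathbb E_\infty$-monoid on a based space. An orbit $T$ and a map $u\colon S\to S^j$ determine the family $T\times u^{-1}(\RR^j)$ with $f=u$. This gives a map of presheaves $\mathbb P(\mathcal O_+\wedge S^j)\to\cF^j(S^0)$. We claim it is an equivalence on shapes.

On both sides, replace $\RR^j$ by the open ball of radius $\epsilon$ and pass to the colimit as $\epsilon\to0$. The transition maps are induced by collapse maps between spheres, which are based homotopy equivalences, so the shapes do not change. By Lemma \ref{lem:triv}, the stalk of the new target at $s\in S$ is the groupoid of finite $G$-sets $f_s^{-1}(0)$ with each orbit labeled by a germ $(S,s)\to(\RR^j,0)$. This is also the stalk of the new source. The claim follows from Lemma \ref{lem:shape}.

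Since $\Sh$ commutes with $\mathbb P$, we find $Y^j(S^0)\simeq\mathbb P(\mathcal O_+\wedge S^j)$ at $X=*$. The map $\sigma$ is a map of $\mathbb E_\infty$-monoids, and on generators it is adjoint to the inclusion of $\mathcal O_+\wedge S^{j+1}$. By the Barratt--Priddy--Quillen theorem it is an equivalence for $j\geq1$ and a group completion for $j=0$.

Applying this to all subgroups of $G$ gives the same conclusion for $K=T_+$, with $T$ any finite $G$-set, and for all $X$. Lemma \ref{lem:excision} extends the statement for $j\geq1$ to all $K$. Since $Y^0(S^0)(X)$ is the groupoid of finite $G$-sets over $X$, we have $Y(S^0)\simeq\mathbb S_G$. Moreover $Y(T_+)(X)=Y(S^0)(T\times X)$, so $Y(T_+)\simeq\DD(T_+)$ naturally in $T$. Both $Y$ and $\DD$ send finite colimits to limits, so both are right Kan extended from orbits and therefore agree.
\end{proof}

\subsection{The colimit over disks}

Let $\Et_G$ be the category whose objects are the interiors of compact $d$-dimensional $G$-manifolds and whose morphisms are the local diffeomorphisms. For $U\in\Et_G$, the space $U^+$ is a finite $G$-CW complex \cite{Ill}. We abbreviate $Y(U^+)$ to $Y(U)$, and likewise for $Y^j$ and $\cF^j$. Then $Y$ is a covariant functor on $\Et_G$, with $Y(U)\simeq\DD(U^+)$.

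\begin{definition}
Let $\Disk_G\subseteq\Et_G$ consist of the manifolds diffeomorphic to some $G\times_HV$, with $V$ an $H$-representation, and the maps which are injective on each component. Set
\[
\MT_d=\colim_{D\in\Disk_G}Y(D).
\]
\end{definition}

The terms are $Y(G\times_HV)\simeq G_+\wedge_HS^{-V}$, by the Wirthm\"uller isomorphism. Embeddings act by the duals of their collapse maps, and the coverings $G\times_HV\to G\times_{H'}V$ act by transfers.

\begin{proposition}\label{prop:disks}
The map $\MT_d\to\colim_{\Et_G}Y$ is an equivalence, and
\[
\Phi^H\MT_d\simeq\bigvee_V(S^{-V^H})_{h\Emb^H(V)},
\]
where $V$ runs over the isomorphism classes of $d$-dimensional $H$-representations.
\end{proposition}
\begin{proof}
Fix $H$. For $U\in\Et_H$ put $F(U)=\Phi^HY(U)$, so that $F(U)\simeq\DD((U^H)^+)$ naturally in open embeddings. The restriction functor $\Et_G\to\Et_H$ is right adjoint to induction, hence cofinal. Thus $\Phi^H\colim_{\Et_G}Y\simeq\colim_{\Et_H}F$.

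Let $\mathcal D\subseteq\Disk_H$ be the full subcategory of connected disks. For $D\in\Disk_G$ we have $F(D)\simeq\bigvee_tF(D_t)$, where $D_t$ runs over the $H$-invariant components of $D$. So $\Phi^H\MT_d$ is the colimit of $F(D_t)$ over the category of pairs $(D,t)$. The functor $(D,t)\mapsto D_t$ to $\mathcal D$ is again right adjoint to induction, whence $\Phi^H\MT_d\simeq\colim_{\mathcal D}F$. An embedding between two representations forces them to be isomorphic, as one sees by differentiating at the origin. This gives the displayed formula.

It remains to show that $F$ is left Kan extended from $\mathcal D$, that is, that $\colim_{\mathcal D/U}F\to F(U)$ is an equivalence for each $U\in\Et_H$. Let $\mathcal I$ be either $\mathcal D/U$ or its subposet $\mathcal D(U)$ of disks which are open subsets of $U$. Consider the map of presheaves $\colim_{\mathcal I}D^H\to U^H$. On stalks, its fiber over a germ with value $x\in U^H$ is the colimit over $\mathcal I$ of the set of points of $D^H$ above $x$. This is contractible by Lemma \ref{lem:germ}, applied to shrinking disks around $x$. By Lemma \ref{lem:shape}, $\colim_{\mathcal I}D^H\simeq U^H$.

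Each $D^H$ is contractible, so $\mathcal D(U)\to\mathcal D/U$ is a weak homotopy equivalence. Since $F$ inverts all morphisms of $\mathcal D$, its colimits over these two categories agree. For $D\in\mathcal D(U)$, Atiyah duality identifies $F(D)$ naturally with the Thom spectrum of $-T(U^H)$ restricted to $D^H$. Thom spectra preserve colimits, so $\colim_{\mathcal D(U)}F\simeq(U^H)^{-T(U^H)}\simeq F(U)$.
\end{proof}

\section{The homotopy type of the genuine $G$-spectrum}\label{sec:main}

\begin{theorem}\label{thm:cob}
There is an equivalence of $G$-monoids $|C_\bullet|\simeq\Omega^{\infty-1}\MT_d$.
\end{theorem}

Together with Proposition \ref{prop:cofiber}, this gives the main result at once.

\begin{theorem}\label{thm:main}
There is a cofiber sequence of genuine $G$-spectra
\[
K^\square_G(\cM^G_d)\to\Sigma^\infty_+\cB_d\to\tau_{\geq0}\Sigma\,\MT_d,
\]
whose second map is adjoint to $\cB_d\to C_0\to|C_\bullet|\simeq\Omega^{\infty-1}\MT_d$.
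\end{theorem}

We first draw some consequences. Write $K_n^G=\pi_nK^\square(\Mfld^{G,\partial}_d)$.

\begin{corollary}\label{cor:les}
With $N$ running over closed $(d-1)$-dimensional $G$-manifolds with $N/G$ connected, there is a long exact sequence
\[
\cdots\to\pi_n^G\MT_d\to K^G_n\to\bigoplus_N\pi_n^s\bigl(B\Germ^G(N)_+\bigr)\to\pi^G_{n-1}\MT_d\to\cdots
\]
ending in $\SK^G_d\to\bigoplus_N\ZZ\to\mathfrak N^G_{d-1}\to0$. If $w$ denotes the orientation character of $V^H$, then
\[
\pi_n^G\MT_d\otimes\QQ\cong\bigoplus_{(H)}\Bigl(\bigoplus_VH_{n+\dim V^H}\bigl(B\Emb^H(V);\QQ^w\bigr)\Bigr)_{W_GH}.
\]
For the trivial group and $d\geq1$ there is an exact sequence
\[
\pi_1MTO(d)\to K^e_1\to\bigoplus_N\bigl(\ZZ/2\oplus\Germ(N)^{\mathrm{ab}}\bigr)\to\pi_0MTO(d).
\]
In particular, $K_1^e$ is not finitely generated when $d\geq3$.
\end{corollary}
\begin{proof}
The first sequence is that of Theorem \ref{thm:main}. The rational formula follows from Proposition \ref{prop:disks}, the Thom isomorphism, and the rational splitting of fixed points into geometric fixed points. The map $B\Gamma_d\to BO(d)$ is $(d+2)$-connected \cite{Thu}, so for the trivial group $\pi_n\MT_d\cong\pi_nMTO(d)$ when $n\leq1$. These groups are finitely generated, while there are infinitely many $N$ when $d\geq3$.
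\end{proof}

The rest of the section is devoted to Theorem \ref{thm:cob}. The category $\Et_G$ has finite coproducts, so it is sifted. We will use the following instance of Lemma \ref{lem:germ} twice.

\begin{lemma}\label{lem:germU}
Let $L$ be a compact invariant subset of a $d$-dimensional $G$-manifold $E$ without boundary. The functor sending $U\in\Et_G$ to the set of germs along $L$ of local diffeomorphisms $E\to U$ has contractible colimit.
\end{lemma}
\begin{proof}
The set $L$ has a decreasing basis of neighborhoods which are objects of $\Et_G$.
\end{proof}

\subsection{Cobordisms immersed in a fixed manifold}

Let $C'_n(U)$ be the groupoid of objects of $C'_n$ equipped with the germ, along the core, of a local diffeomorphism $E\to U$. Applying Lemma \ref{lem:germU} to the fibers over $C'_n$ gives
\begin{equation}\label{eq:colimU}
\colim_{U\in\Et_G}C'_n(U)\simeq C'_n .
\end{equation}

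\begin{proposition}\label{prop:cobU}
There is an equivalence $|C'_\bullet(U)|\simeq Y^1(U)$, natural in $U\in\Et_G$.
\end{proposition}
\begin{proof}
At a finite $G$-set $X$ both sides are obtained by replacing $U$ with $U\times X$, so we suppress $X$. Let $(E,p,f)\in\cF^1(U)(S)$. Each fiber $E_s$ is a smooth manifold by means of $p$. A \emph{cut} of $E_s$ is a closed invariant codimension zero submanifold $A$ such that
\[
f_s^{-1}(-\infty,-c]\subseteq A\subseteq f_s^{-1}(-\infty,c]
\]
for some $c$. Order cuts by $SK$-embeddings. Sublevel sets of a smooth invariant approximation to $f_s$ at large regular values show that this poset is nonempty and directed, hence contractible.

A cut of the family is a subset $A\subseteq E$ which is a cut in each fiber, with $c$ locally uniform in $S$, and which is a product in a small product neighborhood $O\times S'$ of each point of $E$. By Lemma \ref{lem:triv}, each cut of $E_s$ extends to a unique germ of a cut of the family near $s$, and this extension respects the order. Let $\cF_n$ be the presheaf of families with cuts $A_0\leq\dots\leq A_n$. On stalks, the fibers of $|\cF_\bullet|\to\cF^1(U)$ are the nerves of the posets above. Lemma \ref{lem:shape} therefore gives $|\Sh\,\cF_\bullet|\simeq Y^1(U)$.

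In each fiber, the cuts define an object of $C'_n(U)$. By Lemma \ref{lem:triv} these objects form a local system on $S$. As simplices are simply connected, we obtain a map $\Sh\,\cF_n\to C'_n(U)$, which is simplicial in $n$ and natural in $U$. We finish by showing that its fiber over each object $y$ is contractible.

Choose collars on both sides of the core of $y$, and let $O_k$ be the union of the core and the open collars of width $1/k$. Let $\cF_{y,k}(S)$ be the groupoid of objects of $\cF_n(S)$ together with an open embedding $O_k\times S\to E$ over $U\times S$ which respects the cuts and whose image contains the cores. By compactness of simplices, the fiber over $y$ is $\colim_k\Sh\,\cF_{y,k}$. So it suffices to contract $\Sh\,\cF_{y,k}$.

Identify $\RR$ with $(-1,1)$. Fix a proper invariant function $g\colon O_k\to(-1,1)$ which tends to $-1$ along the collar inside $M_0$ and to $1$ along the collar outside $M_n$. Given an object of $\cF_{y,k}(S)$, extend $g$ to $\bar g\colon E\to[-1,1]$ by the value $-1$ on the rest of $A_0$ and the value $1$ elsewhere. This is continuous because $g$ is proper and $E$ is Hausdorff. Put
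\[
f_t=(1-t)f+t\bar g,\qquad E'=\{(e,t)\in E\times[0,1]: |f_t(e)|<1\}.
\]
Over a compact subset of $S$, and outside a sufficiently large compact subset of $E$, the functions $f$ and $\bar g$ are either both close to $-1$ or both close to $1$. Hence $E'$ satisfies the properness condition and, with the induced cuts, is an object of $\cF_{y,k}(S\times[0,1])$. It restricts to the given object at $t=0$ and to $(O_k\times S,g)$ at $t=1$. This is a concordance from the identity of $\cF_{y,k}$ to a constant map.
\end{proof}

\subsection{Commuting the colimit with $\Omega^{\infty-1}$}

The spectra $Y(U)$ have negative homotopy groups, so there is no formal reason for $\Omega^{\infty-1}$ to commute with their colimit. The next proposition is the heart of the proof.

\begin{proposition}\label{prop:acyclic}
For $j\geq2$ and each $X$, the homotopy colimit of the set-valued functor $U\mapsto\pi_0Y^j(U)(X)$ on $\Et_G$ is discrete.
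\end{proposition}

Fix $j\geq2$ and $X$. An \emph{object over} a $j$-manifold $B$ is a $d$-dimensional $G$-manifold $E$ over $X$, without boundary, together with a proper invariant continuous map $f\colon E\to B$. A \emph{$U$-object} has in addition a local diffeomorphism $E\to U$. Both kinds of objects pull back along local diffeomorphisms of $B$ and glue along open covers of $B$. Thus they have germs along compact subsets of $B$. The set $\pi_0Y^j(U)(X)$ consists of the concordance classes of $U$-objects over $\RR^j$.

Let $\alpha$ and $\beta$ be germs of objects at $0\in\RR^j$. A \emph{bridge} from $\alpha$ to $\beta$ is the germ of an object along the segment $[0,e_1]$, together with identifications of its germ at $0$ with $\alpha$ and of its translated germ at $e_1$ with $\beta$. The same definition applies to $U$-objects.

\begin{lemma}\label{lem:bridge}
\leavevmode
\begin{enumerate}
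\item For objects, and also for $U$-objects, being joined by a bridge is an equivalence relation. All germs of an object over a connected oriented $B$, taken in oriented charts, are equivalent.
\item Two $U$-objects over $\RR^j$ are concordant if and only if their germs are equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take two germs of oriented charts of $B$. Since $j\geq2$, there is an immersed arc in $B$ which begins along the first axis of one chart and ends along the first axis of the other. It thickens to an immersion of a neighborhood of $[0,e_1]$ which agrees with the two charts near the ends. Pulling back gives a bridge, which proves the second assertion. Reflexivity and symmetry follow from it. For transitivity, glue two bridges to an object over a neighborhood of $[0,2e_1]$ and apply it again.

(2) Restricting a $U$-object to a ball or box and rescaling is the effect of a degree one self-map of $S^j$. So the concordance class is determined by the germ at any one point. It follows that $U$-objects whose germs are joined by a bridge are concordant.

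Conversely, consider a family over $[0,1]$ and a parameter $t_0$. For $t$ near $t_0$, Lemma \ref{lem:triv} identifies the parts of $E_t$ and $E_{t_0}$ lying over a large ball, compatibly with the maps to $U\times X$, and we may assume $|f_t-f_{t_0}|<1/8$ there. Choose $\lambda\colon\RR^j\to[0,1]$ equal to $0$ within distance $1/4$ of the origin and to $1$ within distance $1/4$ of $e_1$. Then
\[
f_{t_0}+\lambda(f_{t_0})\,(f_t-f_{t_0})
\]
defines a bridge from the germ of $E_{t_0}$ at $0$ to the germ of $E_t$ at $e_1$. By (1), the equivalence class of the germs of $E_t$ is locally constant in $t$, hence constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:acyclic}]
For each $v\in S^{j-1}$, fix orientation-preserving isometries $\phi_v^+$ and $\phi_v^-$ of $\RR^j$ which send $0$ to $v$ and the direction $e_1$ to $v$ and $-v$ respectively. Choose a set of representatives for the germs of objects along the unit disk $D^j$, and one for the bridges between their germs. Define a semisimplicial set $R_\bullet$ as follows.
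\begin{itemize}
\item A vertex is a pair $(a,m)$, with $a$ the germ of an object along $D^j$ and $m\in\mathbb N$.
\item An edge from $(a,m)$ to $(b,m')$, where $m<m'$, consists of \emph{attaching points} $v,w\in S^{j-1}$ and a bridge from $(\phi_v^+)^*a$ to $(\phi_w^-)^*b$.
\item An $n$-simplex consists of $n+1$ vertices with increasing labels $m$ and an edge between each pair, such that the $n$ attaching points at each vertex are distinct.
\end{itemize}
Define $R_\bullet(U)$ in the same way, with germs of local diffeomorphisms to $U$ added throughout.

We claim that the components of $|R_\bullet|$ and $|R_\bullet(U)|$ are contractible and correspond to the equivalence classes of Lemma \ref{lem:bridge}. Vertices joined by an edge lie in the same class. Conversely, take a finite subcomplex whose vertices all lie in one class, and pick a vertex $b$ in that class with a larger label than any of them. The sphere $S^{j-1}$ is infinite. So for each vertex $a$ of the subcomplex we can choose an attaching point $v_a$ not yet used at $a$, and we can choose pairwise distinct attaching points $w_a$ at $b$. By Lemma \ref{lem:bridge}(1) there is an edge from $a$ to $b$ with these attaching points. These edges extend the inclusion of the subcomplex over its cone, which proves the claim. In particular $|R_\bullet|$ is discrete up to homotopy, and by Lemma \ref{lem:bridge}(2) there is a natural equivalence $|R_\bullet(U)|\simeq\pi_0Y^j(U)(X)$.

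Now fix a simplex of $R_n$. Glue thin neighborhoods of its $n+1$ disks and of its segments by means of the maps $\phi^\pm_v$. Because the attaching points are distinct, the result is a Hausdorff $j$-manifold $B$. The union $\Gamma\subseteq B$ of the disks and segments is compact. The vertices and bridges glue to an object $f\colon E\to B$. A lift of our simplex to $R_n(U)$ is exactly the germ of a local diffeomorphism $E\to U$ along the compact set $f^{-1}(\Gamma)$. By Lemma \ref{lem:germU}, $\colim_UR_n(U)\simeq R_n$. Therefore
\[
\colim_U\pi_0Y^j(U)(X)\simeq\colim_U|R_\bullet(U)|\simeq|R_\bullet|,
\]
which is discrete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cob}]
Fix $X$ and consider the cofiber sequence of spectra
\[
\tau_{\geq-1}Y(U)(X)\to Y(U)(X)\to\tau_{\leq-2}Y(U)(X).
\]
The cells of $U^+$ have dimension at most $d$, so the homotopy of $Y(U)\simeq\DD(U^+)$ vanishes below degree $-d$. The third term therefore has a natural finite filtration whose quotients are the Eilenberg--Mac Lane spectra $\Sigma^{-j}H\pi_0Y^j(U)(X)$ for $2\leq j\leq d$.

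Since $\Et_G$ is sifted, $\Omega^\infty$ preserves colimits of connective spectra over it. By Proposition \ref{prop:acyclic}, the colimit of the $j$th quotient has homotopy only in degree $-j$. So the colimit of the third terms has homotopy only in degrees at most $-2$, while that of the first terms has homotopy only in degrees at least $-1$. Hence $\colim\tau_{\geq-1}Y\simeq\tau_{\geq-1}\colim Y$, and the natural map of $G$-monoids
\[
\colim_UY^1(U)\to\Omega^{\infty-1}\colim_UY(U)
\]
is an equivalence. Combining this with Lemma \ref{lem:twosided}, equation \eqref{eq:colimU}, and Propositions \ref{prop:cobU} and \ref{prop:disks}, we obtain
\[
|C_\bullet|\simeq|C'_\bullet|\simeq\colim_U|C'_\bullet(U)|\simeq\colim_UY^1(U)\simeq\Omega^{\infty-1}\MT_d.\qedhere
\]
\end{proof}

\section{Slice type Euler characteristics}\label{sec:kos}

The \emph{slice type} of a point $x$ in a $G$-manifold $M$ is the conjugacy class of the pair consisting of $G_x$ and the nontrivial part of the representation $T_xM$. The points of a given slice type form a stratum, and the Euler characteristics of these strata are $SK$-invariants \cite[Section 2]{MNS}. An $SK$-operation replaces $M_1\cup_\phi M_2$ by $M_1\cup_\psi M_2$, where $\phi$ and $\psi$ are equivariant diffeomorphisms between unions of boundary components.

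\begin{theorem}\label{thm:kos}
There is a group $G$ of order $2^{13}$ with the following property. For each $d\geq11$ there are closed $d$-dimensional $G$-manifolds with equal slice type Euler characteristics whose classes differ, both in the $SK$-group of closed $G$-manifolds and in $\SK^G_d=\pi_0^GK^\square_G(\cM^G_d)$.
\end{theorem}

Let $\mathrm{Sym}$ be the $10$-dimensional space of symmetric $4\times4$ matrices over $\FF_2$. Let $\beta\colon\FF_2^4\times\FF_2^4\to\mathrm{Sym}$ be the bilinear map with $\beta(e_i,e_i)=E_{ii}$, and with $\beta(e_i,e_k)=E_{ik}+E_{ki}$ and $\beta(e_k,e_i)=0$ for $i<k$. Then $\beta(v,v)=vv^T$. Define a group $\widetilde G=\FF_2^4\times\mathrm{Sym}$ by
\[
(v,t)(w,u)=(v+w,\ t+u+\beta(v,w)).
\]
The subgroup $\mathrm{Sym}$ is central. For $a=(v,t)$ and $b=(w,u)$ we have $a^2=vv^T$ and $[a,b]=vw^T+wv^T$. Put
\[
z=E_{12}+E_{21}+E_{34}+E_{43},\qquad G=\widetilde G/\langle z\rangle,\qquad H=\mathrm{Sym}/\langle z\rangle\cong(\ZZ/2)^9 .
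\]
The matrix $z$ has rank $4$, so it is not of the form $vv^T$. Consequently every involution of $G$ lies in the central subgroup $H$.

Let $c\in H^2(G;\FF_2)$ be the class of the extension $\widetilde G$. For a closed surface $Q$ with a free $G$-action, let $I(Q)\in\FF_2$ be the value of $c$ on the fundamental class of $Q/G$.

\begin{lemma}\label{lem:I}
The additive invariant $I$ is preserved by $SK$-operations. Over the closed orientable surface $F$ of genus two there are principal $G$-bundles $Q_0$ and $Q_1$ with $I(Q_0)=0$ and $I(Q_1)=1$.
\end{lemma}
\begin{proof}
If $Q/G$ is connected, lift the monodromies of the standard generators of its fundamental group to $\widetilde G$. The surface relator then evaluates to $z^{I(Q)}$. For a torus or a Klein bottle, the relator is $[a,b]$ or $[b,a]a^2$. Its value is a matrix whose image lies in the span of $v$ and $w$, so it is not $z$. Hence $I$ vanishes when $Q/G$ is a union of tori and Klein bottles.

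Join $M_1$ to $M_2$ by the mapping cylinders of both $\phi$ and $\psi$, and divide by $G$. In this space, the mod $2$ fundamental cycles coming from $M_1\cup_\phi M_2$ and $M_1\cup_\psi M_2$ add up to that of the union of the two cylinders. This union is the mapping torus of a diffeomorphism of a closed $1$-manifold, so it consists of tori and Klein bottles. Thus $I$ is $SK$-invariant.

Take $Q_0=G\times F$, and let $Q_1$ have monodromies $x_i=(e_i,0)$ for $1\leq i\leq4$. This is possible, and gives $I(Q_1)=1$, because $[x_1,x_2][x_3,x_4]=z$ in $\widetilde G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kos}]
Choose a basis $\chi_1,\dots,\chi_9$ of the group of real characters of $H$, and set
\[
V=\chi_1\oplus\dots\oplus\chi_9\oplus(\chi_1\chi_2)^{\oplus(d-11)}.
\]
For a closed $d$-dimensional $G$-manifold $M$, let $M_V$ be the union of the components of $M^H$ along which the tangent representation of $H$ is $\RR^2\oplus V$. This is a closed surface, and it is $G$-invariant since $H$ is central. The $\chi_i$-isotypic part of its normal bundle is a $G$-equivariant line bundle $L_i$. Let $\widehat M$ be the fiber product over $M_V$ of the nine double covers $S(L_i)$. The group $H$ acts freely on $\widehat M$. As $G$ is a $2$-group whose involutions all lie in $H$, it acts freely as well.

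The hypersurface along which an $SK$-operation cuts has a normal line bundle with trivial action. It is therefore transverse to $M_V$, and an $SK$-operation on $M$ induces one on $\widehat M$. By Lemma \ref{lem:I}, $J(M)=I(\widehat M)$ is an additive $SK$-invariant of all closed $d$-dimensional $G$-manifolds.

Let $P$ be the real projective space of $\RR\oplus V$, and put $M_i=Q_i\times_HP$ for $i=0,1$. This is a closed $d$-dimensional $G$-manifold, and an equivariant fiber bundle over $F$ with fiber $G\times_HP$. Each stratum of $M_i$ is a bundle over $F$ whose fiber is the corresponding stratum of $G\times_HP$. So $M_0$ and $M_1$ have the same slice type Euler characteristics.

If $x\in P^H$ is a line with character $\psi$, then $\RR\oplus T_xP\cong\psi\otimes(\RR\oplus V)$. When $\psi\neq1$, choose $k\in\{3,4\}$ with $\chi_k\neq\psi$. Then $\psi\chi_k$ occurs in this representation but not in $\RR\oplus V$. Hence $[\RR]$ is the only fixed point of $P$ with tangent representation $V$. It follows that $(M_i)_V=Q_i/H$ and
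\[
\widehat{M_i}=Q_i\times_H\bigl(S(\chi_1)\times\dots\times S(\chi_9)\bigr)\cong Q_i .
\]
Therefore $J(M_0)=0$ and $J(M_1)=1$, and the classes differ in the $SK$-group of closed $G$-manifolds.

Finally, suppose that $[M_0]=[M_1]$ in $\SK^G_d$. Then $M_0\sqcup W$ and $M_1\sqcup W$ are related by $SK$-operations for some compact $G$-manifold $W$. These operations do not touch the boundary, so we may glue on a second copy of $W$ throughout. This relates $M_0\sqcup(W\cup_{\mathrm{id}}W)$ to $M_1\sqcup(W\cup_\phi W)$ through closed manifolds, for some diffeomorphism $\phi$ of $\partial W$. The two added manifolds differ by one $SK$-operation. So $J(M_0)=J(M_1)$, a contradiction.
\end{proof}

\end{document}
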